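# Liouville's inequality suffices: a short proof of the Lind–Schmidt–Verbitskiy theorem on periodic points

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lind, Schmidt and Verbitskiy proved that the periodic components of a cyclic algebraic $\mathbb Z^d$-action grow at the rate given by the entropy, provided $d\ge2$ and the unitary variety is finite. Their two proofs use summable homoclinic points and Gelfond's theorem on linear forms in logarithms, respectively. We give a short proof that uses neither. For $d\ge 2$, a lattice of index $N$ with no short vectors is generated by vectors of length $o(N)$, and Liouville's elementary inequality is then strong enough.

## 1. Introduction

Let $R=\mathbb Z[u_1^{\pm1},\dots,u_d^{\pm1}]$, $\mathbb T=\mathbb R/\mathbb Z$ and $\mathbb S=\{z\in\mathbb C:|z|=1\}$. For an ideal $\mathfrak a\subset R$, the group $\mathbb Z^d$ acts by shifts on the compact group
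$$X=\Big\{x\in\mathbb T^{\mathbb Z^d}:\ \sum_v g_vx_{n+v}=0\ \text{ for all } n\in\mathbb Z^d \text{ and all } g=\sum_v g_vu^v\in\mathfrak a\Big\},$$
which is dual to $R/\mathfrak a$. Let $h$ be the topological entropy of this action. The *unitary variety* $U(\mathfrak a)$ is the set of common zeros of $\mathfrak a$ in $\mathbb S^d$.

For a subgroup $\Gamma\subset\mathbb Z^d$ of finite index, let $\langle\Gamma\rangle$ be the length of its shortest nonzero vector. We use the Euclidean norm; the choice does not affect the theorem. Let $P_\Gamma$ be the number of connected components of the group $\operatorname{Fix}_\Gamma\subset X$ of $\Gamma$-periodic points.

**Theorem** (Lind–Schmidt–Verbitskiy [6, Theorem 1.2]). *Let $d\ge2$, and let $\mathfrak a\subset R$ be any ideal with $U(\mathfrak a)$ finite. Then*
$$\lim_{\langle\Gamma\rangle\to\infty}\frac{\log P_\Gamma}{[\mathbb Z^d:\Gamma]}=h .$$

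### Previous work

Schmidt [8, Theorem 21.1] proved that the upper limit equals $h$ for every nonzero ideal, and that the limit exists when $U(\mathfrak a)$ is empty. The difficulty is the lower bound. I know of three earlier approaches to it.

1. **Homoclinic points.** The proof in [6] constructs summable homoclinic points by Fourier analysis, builds a symbolic cover of $X$, and approximates separated sets by periodic points. In [7] the method is extended to $\dim U(\mathfrak a)\le d-2$.
2. **Gelfond's theorem.** A second proof, sketched in [6, §9], compares $\log P_\Gamma$ with a Riemann sum. It is the shortest of the three, but it controls the singular terms by quoting Gelfond's deep lower bound for linear forms in logarithms.
3. **Galois orbits.** Dimitrov and Habegger [2] prove a stronger, quantitative convergence theorem for the Riemann sums. Their much longer proof uses root separation, Lawton's theorem and a theorem of Bombieri, Masser and Zannier.

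All three treat a single polynomial. General ideals are reached through the reduction to prime ideals in [8, §21]. For the special lattices $\Gamma=n\mathbb Z^d$, Dimitrov [1] proved convergence for every nonzero ideal.

### What is new

We follow the outline of the second approach, but **replace Gelfond's theorem by the elementary Lemma 1**, whose proof uses only the volume of a cone and the norm of an algebraic integer. To my knowledge, it has not been observed before that this suffices.

We also treat all ideals at once, by a single inequality (Lemma 4), so no reduction to prime ideals is needed. This inequality takes the place of the counting formula [6, Lemma 2.1], which needed a correction in [7, §1].

Beyond textbook facts, we quote only the entropy formula, on which the earlier proofs also rely.

**Entropy formula** (Lind–Schmidt–Ward [5]; stated in this form in [4, Introduction and §1.2]). *If $\mathfrak a\neq0$ and $f$ is a greatest common divisor of the elements of $\mathfrak a$, then*
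$$h=\mathsf m(f):=\int_{\mathbb S^d}\log|f|,$$
*where the integral is taken with respect to Haar probability measure.*

### Notation

Fix $d\ge2$ and $\mathfrak a$ with $U=U(\mathfrak a)$ finite. Then $\mathfrak a\ne0$; let $f$ be its greatest common divisor. Since $\mathfrak a\subset fR$, all zeros of $f$ on $\mathbb S^d$ lie in $U$. On $\mathbb S^d$ we use the distance $\|s-s'\|=\max_j|s_j-s'_j|$. Put
$$N=[\mathbb Z^d:\Gamma],\qquad r=\tfrac12\langle\Gamma\rangle,\qquad \Omega=\{\omega\in\mathbb S^d:\omega^v=1\text{ for all }v\in\Gamma\}.$$
Thus $\Omega$ is the character group of $\mathbb Z^d/\Gamma$ and has order $N$.

Limits over $\Gamma$ and the symbol $o(\cdot)$ refer to $r\to\infty$, which forces $N\to\infty$. The letter $C$ denotes positive constants that do not depend on $\Gamma$ and may change from line to line.

We use the Voronoi cell
$$V=\{x\in\mathbb R^d:|x|\le|x-w|\text{ for all }w\in\Gamma\}.$$
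It is convex, has volume $N$, contains the ball of radius $r$ about $0$, and satisfies $V+\Gamma=\mathbb R^d$.

## 2. The key lemma

**Lemma 1.** *Let $a\in\mathbb S^d$ have algebraic coordinates. Then $\|\omega-a\|\ge e^{-o(N)}$, uniformly for $\omega\in\Omega\setminus\{a\}$.*

*Proof.* If $a\in\Omega$, the coordinates of $a$ and $\omega$ are $N$th roots of unity, so $\|\omega-a\|\ge1/N$. Otherwise, let $v$ be a shortest vector of $\Gamma$ with $a^v\ne1$.

Then $v/2\in V$. For if $|v/2-w|<|v/2|$ for some $w\in\Gamma$, both $w$ and $v-w$ are shorter than $v$, and so $a^v=a^wa^{v-w}=1$. By convexity, $V$ contains the cone with apex $v/2$ over the $(d-1)$-dimensional ball of radius $r$ about $0$ in $v^\perp$. Comparing volumes and using $d\ge2$ gives
$$|v|\le CN/r^{d-1}=o(N).$$

Now we apply Liouville's argument. Fix an integer $q\ge1$ such that all $qa_j^{\pm1}$ are algebraic integers. Then $q^{|v_1|+\dots+|v_d|}(a^v-1)$ is a nonzero algebraic integer in the fixed number field $\mathbb Q(a_1,\dots,a_d)$. Each of its conjugates has modulus at most $e^{C|v|}$, and their product has modulus at least $1$. Hence
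$$e^{-C|v|}\le|a^v-1|=|a^v-\omega^v|\le d\,|v|\,\|a-\omega\|.$$
Since $|v|=o(N)$, the lemma follows. ∎

## 3. The lower bound

The next lemma combines two known facts that are also used in [6]: the algebraicity of the zeros, and the Łojasiewicz inequality. One argument proves both.

**Lemma 2.** *The zeros of $f$ on $\mathbb S^d$ have algebraic coordinates. There are $\theta,t_0\in(0,1)$ such that every $s\in\mathbb S^d$ with $|f(s)|\le t_0$ lies within distance $|f(s)|^\theta$ of one of them.*

*Proof.* Let $F(u)=f(u)f(u^{-1})\in R$, so that $F=|f|^2$ on $\mathbb S^d$. Let $J\subset R$ be the ideal generated by the derivatives $\partial F/\partial u_i$ with $i\ge2$.

We claim that $G(u_1,F)\in J$ for some nonzero $G\in\mathbb Z[x,y]$. Otherwise, the multiplicative set $\{G(u_1,F):G\ne0\}$ misses $J$, and hence misses some prime ideal $\mathfrak p\supset J$. The fraction field of $R/\mathfrak p$ then has characteristic $0$, and $u_1,F$ are algebraically independent in it. It therefore has a derivation $D$ with $Du_1=0$ and $DF=1$. But the chain rule gives $DF=\sum_i(\partial F/\partial u_i)\,Du_i=0$, a contradiction.

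For $z\in\mathbb S$, let
$$\varphi(z)=\min\{F(s):s\in\mathbb S^d,\ s_1=z\}.$$
The generators of $J$ vanish wherever this minimum is attained, so $G(z,\varphi(z))=0$. Since $\varphi$ is continuous and has finitely many zeros, this identity persists when we remove all factors $y$ from $G$. So we may assume that $p_1(x)=G(x,0)$ is nonzero. For $s\in\mathbb S^d$,
$$|p_1(s_1)|=|G(s_1,0)-G(s_1,\varphi(s_1))|\le C\varphi(s_1)\le C|f(s)|^2.$$

In the same way, for each $j$ there is a nonzero $p_j\in\mathbb Z[x]$ with $|p_j(s_j)|\le C|f(s)|^2$. If $a\in\mathbb S^d$ is a zero of $f$, then $p_j(a_j)=0$, so $a_j$ is algebraic. Each $p_j$ vanishes to finite order at $a_j$, so for small $\theta>0$ we have $\|s-a\|\le|f(s)|^\theta$ in a neighbourhood of $a$. Outside these finitely many neighbourhoods, $|f|$ is bounded away from $0$. ∎

**Lemma 3.** $\displaystyle\liminf\frac1N\sum_{\omega\in\Omega\setminus U}\log|f(\omega)|\ge\mathsf m(f).$

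*Proof.* A ball of radius $t$ in $\mathbb S^d$ contains at most $1+dNt$ points of $\Omega$. To see this, divide these points by one of them. Every quotient $\eta\ne1$ satisfies $0<|\eta_j-1|\le2t$ for some $j$. On $\Omega$, the $j$th coordinate is uniformly distributed over the $n$th roots of unity for some $n$. At most $nt$ of these roots satisfy the inequality, because $|e^{2\pi ik/n}-1|\ge4|k|/n$ for $|k|\le n/2$. So each $j$ accounts for at most $Nt$ quotients.

Let $\nu(t)$ be the number of $\omega\in\Omega\setminus U$ with $|f(\omega)|\le t$. By Lemma 2 and this count,
$$\nu(t)\le|U|\,(1+dNt^\theta)\qquad(0<t\le t_0).$$
By Lemmas 1 and 2, $\nu(t)=0$ for $t<e^{-o(N)}$. Write $\log^+=\max(\log,0)$. For fixed $\varepsilon\in(0,t_0)$ we obtain
$$\sum_{\omega\in\Omega\setminus U}\log^+\frac{\varepsilon}{|f(\omega)|}=\int_0^\varepsilon\nu(t)\,\frac{dt}t\le o(N)+CN\varepsilon^\theta,$$
with $C$ independent of $\varepsilon$.

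The average over $\Omega$ of a continuous function tends to its integral, since a nontrivial character $s\mapsto s^v$ has average $0$ once $\langle\Gamma\rangle>|v|$. Omitting the points of the finite set $U$ does not change the limit. Apply this to the first term on the right of
$$\log|f|=\log\max(|f|,\varepsilon)-\log^+(\varepsilon/|f|).$$
That term has integral at least $\mathsf m(f)$. So the lower limit in the lemma is at least $\mathsf m(f)-C\varepsilon^\theta$. Let $\varepsilon\to0$. ∎

**Lemma 4.** $\displaystyle\prod_{\omega\in\Omega\setminus U}|f(\omega)|\le N^{|U|}P_\Gamma .$

*Proof.* Let $A=\mathbb Z[\mathbb Z^d/\Gamma]$ and $M=A/\mathfrak aA$. The group $\operatorname{Fix}_\Gamma$ is dual to $M$, so $P_\Gamma$ is the order of the torsion subgroup $T$ of $M$.

Evaluation identifies $A\otimes\mathbb C$ with the ring of functions on $\Omega$, and $\mathfrak aA\otimes\mathbb C$ with the ideal of functions vanishing on $\Omega\cap U$. Hence $M/T$ is free of rank $|\Omega\cap U|$, and every element of $A$ that vanishes on $\Omega\cap U$ maps into $T$. Consider
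$$e=\sum_{n\in\mathbb Z^d/\Gamma}\Big(\sum_{\omega\in\Omega\setminus U}\omega^{-n}\Big)u^n .$$
Its coefficients are Galois-invariant algebraic integers, so $e\in A$. By orthogonality of characters, $e$ equals $N$ on $\Omega\setminus U$ and $0$ on $\Omega\cap U$. Thus $e^2=Ne$ and $eM\subset T$.

Multiplication by $f$ on the lattice $eA$ has eigenvalues $f(\omega)\neq0$, for $\omega\in\Omega\setminus U$. So the order of $Q=eA/feA$ is the product in the lemma. Since $\mathfrak a\subset fR$, multiplication by $e$ induces a surjection $\pi:M\to Q$, and
$$\pi(T)\supset\pi(eM)=NQ.$$
Therefore $Q/\pi(T)$ is a quotient of $M/T$ that is killed by $N$. Its order is at most $N^{|U|}$, so $|Q|\le N^{|U|}|T|$. ∎

Lemmas 3 and 4 and the entropy formula give
$$\liminf\frac{\log P_\Gamma}{N}\ge\mathsf m(f)=h.\tag{1}$$

## 4. The upper bound

The matching upper bound is the easy half of [8, Theorem 21.1], and [6] simply quotes it. For completeness we give the standard argument.

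Choose generators $g_1,\dots,g_l$ of $\mathfrak a$. Choose $\varepsilon>0$ with $2\varepsilon\|g_i\|_1<1$ for all $i$, where $\|g\|_1$ is the sum of the absolute values of the coefficients of $g$.

Suppose that $x,x'\in\operatorname{Fix}_\Gamma$ are within $2\varepsilon$ of each other at every coordinate. Lift $x-x'$ to a $\Gamma$-periodic real array $y$ with $|y_n|\le2\varepsilon$. The sums $\sum_v(g_i)_v\,y_{n+v}$ are integers of modulus less than $1$, so they vanish. Hence $x'+ty \bmod 1$, for $0\le t\le1$, is a path in $\operatorname{Fix}_\Gamma$. So $x$ and $x'$ lie in the same component.

For an integer $L\ge1$, let $E_L\subset X$ be a smallest set such that every point of $X$ is within $\varepsilon$ of some point of $E_L$ at all coordinates in $[0,L)^d$. By the definition of topological entropy,
$$\limsup_{L\to\infty}L^{-d}\log|E_L|\le h.$$

Fix $L$, and consider the cubes $n+[0,L)^d$, $n\in L\mathbb Z^d$, that meet $V$. They lie in $(1+L\sqrt d/r)V$, so their number $k$ is at most $(1+o(1))N/L^d$. Together they contain a representative of every coset of $\Gamma$ in $\mathbb Z^d$.

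Label each $x\in\operatorname{Fix}_\Gamma$ by $k$ elements of $E_L$ whose shifts approximate $x$ within $\varepsilon$ on these $k$ cubes. Two points with the same label are within $2\varepsilon$ at every coordinate, so they lie in the same component. Thus $P_\Gamma\le|E_L|^k$, and
$$\limsup\frac{\log P_\Gamma}{N}\le L^{-d}\log|E_L|.$$
Letting $L\to\infty$ shows that this upper limit is at most $h$. Together with (1), this proves the Theorem. ∎

## 5. Remarks and credits

**Why Liouville's inequality is enough.** Applied directly to $\omega_j-a_j$, it gives only $e^{-CN}$, because $\omega_j$ can have degree comparable to $N$. Lemma 1 first eliminates $\omega$ by a relation $\omega^v=1$ of length $o(N)$, and then works in a fixed number field. For $d=1$ the shortest relation has length $N$, and nothing is gained.

**Scope.** The proof uses the finiteness of $U$. It does not reprove the more general atoral theorems of [7] and [2].

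**Borrowed ideas.** The use of Riemann sums with algebraic singularities is from [6, §9]. Dimitrov [1] applies Liouville's inequality to exceptional points when $\Gamma=n\mathbb Z^d$, where every torsion point has degree at most $n=o(N)$. Geometry of numbers is used in [2], in a different way, to shorten the exponents of a torsion point. In Lemma 2, the derivation argument is the usual proof of the algebraic Sard theorem. Deducing a Łojasiewicz inequality from the algebraicity of a minimum function goes back to Hörmander [3].
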